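\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Q}{\mathcal Q}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathbf M}
\newcommand{\PP}{\mathbf P}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf Necessary and Sufficient Conditions for Mixed Boundary Value Problems of Semilinear Elliptic PDEs with Singular Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly when the mixed boundary value problem for a semilinear elliptic equation has a unique weak solution for every nonlinearity with a given one-sided Lipschitz bound in the unknown and a given Lipschitz bound in its gradient. The lower order coefficients are only form bounded, with no restriction on their size or sign. The condition is that each linearized form becomes coercive after a bounded $h$-transform. For coefficients in $L^p$, $p>d/2$, it reduces to the existence of one supersolution, and the solution is H\"older continuous when the data are in $L^p$ as well. Our approach is analytic.
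\end{abstract}

\section{Introduction}
This paper concerns the mixed boundary value problem
\begin{equation}\label{pde}
\begin{cases}
Lu=-F(x,u,\nabla u)&\text{on }D,\\
\frac12\frac{\partial u}{\partial\gamma}-(\hat B\cdot n)u=\Phi(x,u)&\text{on }\partial D,
\end{cases}
\end{equation}
for the operator
\[
L=\tfrac12\nabla\cdot(A\nabla)+B\cdot\nabla-\nabla\cdot(\hat B\,\cdot)+Q .
\]
Here $D\subset\mathbb R^d$, $d\ge2$, is a bounded connected Lipschitz domain, $n$ is the outward normal, and $\partial u/\partial\gamma=A\nabla u\cdot n$. The matrix $A$ is measurable and need not be symmetric. For some $\lambda\ge1$ it satisfies
\[
A\xi\cdot\xi\ge\lambda^{-1}|\xi|^2,\qquad |A\xi|\le\lambda|\xi| .
\]
The operator and the boundary condition are understood through the form
\begin{equation}\label{form}
\Q(u,w)=\int_D\Big(\tfrac12A\nabla u\cdot\nabla w-(B\cdot\nabla u)w-(\hat B\cdot\nabla w)u-Quw\Big)dx
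\end{equation}
on $H=W^{1,2}(D)$. Of $B$, $\hat B$ and $Q$ we ask only that each term of (\ref{form}) be integrable for all $u,w\in H$. This means that $|B|^2$, $|\hat B|^2$ and $Q$ are form bounded (Remark \ref{r:max}). For $d\ge3$ it allows drifts in weak $L^d$ and potentials in weak $L^{d/2}$, of any size.

Given form bounded functions $c$ and $k^2$, our aim is to decide whether (\ref{pde}) is well posed for all $F$ such that
\begin{gather*}
(y_1-y_2)(F(x,y_1,z)-F(x,y_2,z))\le c(x)|y_1-y_2|^2,\\
|F(x,y,z_1)-F(x,y,z_2)|\le k(x)|z_1-z_2|,
\end{gather*}
and all $\Phi$ satisfying the first inequality on $\partial D$, subject to the mild integrability condition (H.3) of Section 4.

\medskip
The linear problem was treated probabilistically by Hsu \cite{Hs} for $\frac12\Delta+Q$ and by Chen and Zhang \cite{CZ2} for $L$. Their hypothesis is the finiteness of a gauge:
\begin{equation}\label{gauge}
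E^0_{x_0}\Big[\int_0^\infty\hat Z_t\,dL^0_t\Big]<\infty\quad\text{for some }x_0\in D .
\end{equation}
Here $L^0$ is the boundary local time of the reflecting diffusion generated by $\frac12\nabla\cdot(A\nabla)$, and $\hat Z$ is the multiplicative functional that represents the semigroup of $L$. For the Dirichlet problem see \cite{CZ1,Z}.

The closest work is that of Yang and Zhang \cite{YZ}, who study (\ref{pde}) by backward stochastic differential equations (BSDEs). They take $D$ and $A$ smooth, $|B|^2+|\hat B|^2+|Q|\in L^p$ with $p>d/2$, and $F$ and $\Phi=\Phi(x)$ bounded. They allow $F$ to depend on $\nabla u$ only when $\hat B=0$. Their main result \cite[Theorem 6.3]{YZ} concerns $F=F(x,u)$ and asserts existence and uniqueness under (\ref{gauge}). Its uniqueness part needs a correction, which we give in Remark \ref{r:YZ}.

In the analytic literature it is usual to impose the sign condition $Q-\nabla\cdot\hat B\le0$, or its adjoint, or a smallness condition. The linear Neumann problem with $B,\hat B\in L^d$ and $Q\in L^{d/2}$ is solved under a sign condition by Kim and Sakellaris \cite{KS}, following Droniou and V\'azquez \cite{DV}. Nonlinear Dirichlet problems with both first order terms are treated in \cite{GM}, with a smallness condition at critical growth. Recent work on the linear Dirichlet problem includes the weighted transformations of Lee \cite{L1,L2}, for $\hat B=0$ and $Q\le0$, and the theory of divergence-free form bounded drifts in \cite{MP}. For operators in non-divergence form with bounded coefficients, the maximum principle is characterized by a principal eigenvalue \cite{BNV,QS,P}. That theory relies on compactness of the lower order terms, which form bounded coefficients lack.

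\medskip
Our main result, Theorem \ref{t:main}, says that the following three statements are equivalent.
\begin{itemize}
\item Problem (\ref{pde}) has a solution for all $F$ and $\Phi$ as above.
\item It has exactly one solution for all such $F$ and $\Phi$.
\item For each vector field $\beta$ with $|\beta|\le k$, the form $\E_\beta$ of $L+\beta\cdot\nabla+c$ satisfies
\[
\E_\beta(e^vu,e^{-v}u)\ge\alpha\|u\|_H^2,\qquad u\in H,
\]
for some $\alpha>0$ and some bounded $v$ with $|\nabla v|^2$ form bounded.
\end{itemize}
An $h$-transform is used in \cite{CZ1,Z,YZ} as a step towards sufficient conditions. The theorem shows that a bounded $h$-transform to coercive forms accounts for every well posed case. When $k=0$, a single function $v$ is enough. We know of no earlier characterization of this kind for form bounded coefficients, even for linear equations. The necessity refers to the whole class of nonlinearities, not to an individual $F$. We prove no new results on BSDEs.

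\medskip
The paper is organized as follows. Section 2 collects lemmas on forms with singular coefficients. In Section 3 we characterize the linear operators with a positive inverse, and solve the extremal equation
\[
Lu+k|\nabla u|+cu=-g .
\]
In Section 4 we solve (\ref{pde}). For existence, $F$ may have quadratic growth in $\nabla u$ and arbitrary growth in $u$, subject to a one-sided bound. Section 5 contains the main theorem. In Section 6 we reduce the criterion to one supersolution for a class that includes $B,\hat B\in L^d$ and $Q\in L^{d/2}$ ($d\ge3$). There we also obtain continuous solutions and compare the criterion with (\ref{gauge}) and with the sign condition.

\section{Quadratic Forms with Singular Coefficients}
Let $\sigma$ be the surface measure and set $m=dx+\sigma$ on $\bar D$. A function $u\in H$ is extended to $\partial D$ by its trace, and the embedding $H\to L^2(m)$ is compact. All vector fields, gradients included, are set equal to zero on $\partial D$, and so is $Q$. We write $\|\cdot\|$ and $\|\cdot\|_*$ for the norms of $H$ and $H^*$. For $\ell\in H^*$, $\ell\ge0$ means that $\langle\ell,w\rangle\ge0$ whenever $w\ge0$. Put $T_R(y)=\max(-R,\min(y,R))$.

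Consider the following classes of measurable functions $V$ on $\bar D$:
\begin{itemize}
\item $V\in\M$ ($V$ is \emph{form bounded}) if $\int|V|u^2dm\le C\|u\|^2$ for all $u\in H$;
\item $V\in\M_0$ if, in addition, the embedding $H\to L^2(|V|m)$ is compact;
\item $V\in\PP$ if $V\in L^p(D)$ and $V\in L^s(\partial D)$ for some $p>d/2$ and $s>d-1$.
\end{itemize}
Then $\PP\subset\M_0\subset\M\subset L^1(m)$. For $d\ge3$, $\M_0$ contains $L^{d/2}(D)$ and $\M$ contains weak $L^{d/2}(D)$. We regard $V\in\M$ also as the operator $u\mapsto Vu\,m$ from $H$ to $H^*$, which is compact if $V\in\M_0$. A function $g$ has \emph{finite energy} if $\int|gw|dm\le C\|w\|$ for all $w\in H$. It then lies in $L^1(m)$ and defines an element of $H^*$.

\begin{remark}\label{r:max}
The class $\M$ is forced by (\ref{form}). Suppose $(B\cdot\nabla u)w\in L^1(D)$ for all $u,w\in H$. By the closed graph theorem and uniform boundedness, its $L^1$ norm is at most $C\|u\|\|w\|$. Take $u=\eps\eta\sin(x_i/\eps)$ with $\eta\in C^1(\bar D)$ and let $\eps\to0$. This gives $\int|B_i\eta w|dx\le C'\|\eta\|_{L^2}\|w\|$, so $|B|^2\in\M$. The same argument applies to $\hat B$, and its first step applies to $Q$.
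\end{remark}

We call a form $a(u,w)=\int a[u,w]\,dm$ \emph{admissible} if
\[
a[u,w]=\tfrac12A\nabla u\cdot\nabla w-(b\cdot\nabla u)w-(\hat b\cdot\nabla w)u-quw,
\qquad |b|^2,|\hat b|^2,q\in\M .
\]
We identify it with a bounded operator $a:H\to H^*$. The adjoint $a^*(u,w)=a(w,u)$ is admissible, with $A^T$ in place of $A$. If $V\ge1+\lambda(|b|+|\hat b|)^2+|q|$, then pointwise
\begin{equation}\label{garding}
a[u,u]+Vu^2\ge\kappa(|\nabla u|^2+u^2),\qquad\kappa=\frac1{4\lambda}.
\end{equation}
We say that $a$ has a \emph{positive inverse} if it is bijective and $au\ge0$ implies $u\ge0$. A coercive admissible form has a positive inverse, by the Lax--Milgram theorem and the identity $a(u^-,u^-)=-a(u,u^-)$. If $a$ has a positive inverse and $0\le V\in\M$, then so has $a-sV$ for $0\le s\|a^{-1}\|\|V\|<1$, because
\begin{equation}\label{neumann}
(a-sV)^{-1}=\sum_{j\ge0}(sa^{-1}V)^ja^{-1}.
\end{equation}
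For $h\in L^1(m)$, the equation $au=h$ is tested on bounded functions in $H$. An equality or inequality between elements of $H^*$ that holds on bounded test functions holds in general, by truncation.

In the rest of this section $a$ is admissible. The first lemma is a version of Kato's inequality.

\begin{lemma}\label{l:kato}
Let $u\in H$ and $au=h\in L^1(m)$. For every bounded $w\ge0$ in $H$,
\[
a(u^+,w)\le\int_{\{u>0\}}hw\,dm,\qquad a(|u|,w)\le\int\operatorname{sgn}(u)hw\,dm .
\]
\end{lemma}
\begin{proof}
Let $\theta_\eps(y)=\min(y^+/\eps,1)$. Testing with $\theta_\eps(u)w$ gives
\[
\int h\theta_\eps(u)w\,dm=\int\theta_\eps(u)a[u,w]\,dm+\frac1\eps\int_{\{0<u<\eps\}}w\big(\tfrac12A\nabla u-u\hat b\big)\cdot\nabla u\,dx .
\]
The last term is at least $-\int_{\{0<u<\eps\}}w|\hat b||\nabla u|dx$, which tends to zero. This proves the first inequality. Adding the one for $-u$ gives the second.
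\end{proof}

\begin{lemma}\label{l:pos}
Let $u\in H$, $u\ge0$, $u\ne0$ and $au\ge0$. Then $u>0$ $m$-a.e., $\nabla u/u\in L^2(D)$, and $\langle\nu,u\rangle>0$ for every nonzero $\nu\ge0$ in $H^*$.
\end{lemma}
\begin{proof}
Put $\xi_\eps=\nabla\log(u+\eps)$. Testing with $1/(u+\eps)$ gives
\[
\frac1{2\lambda}\int|\xi_\eps|^2dx\le\int(|b|+|\hat b|)|\xi_\eps|dx+\int|q|dm ,
\]
so $\xi_\eps$ is bounded in $L^2$. Choose $\delta>0$ such that $\{u\ge\delta\}\cap D$ has positive measure. The functions $(\log\delta-\log(u+\eps))^+$ vanish on this set, so they are bounded in $L^2(D)$ by Poincar\'e's inequality. Hence $u>0$ a.e.\ in $D$ and $\nabla u/u\in L^2$.

Since $|\nabla\theta_\eps(u)|\le1_{\{u<\eps\}}|\nabla u|/u$, we have $\theta_\eps(u)\to1$ in $H$. Suppose $\nu\ge0$ and $\langle\nu,u\rangle=0$. From $0\le\theta_\eps(u)\le u/\eps$ we get $\langle\nu,1\rangle=0$. So $\nu$ vanishes on bounded functions, and $\nu=0$. The choice $\nu=1_{\{u=0\}}m$ shows that $u>0$ $m$-a.e.
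\end{proof}

The argument for the next lemma is due to Boccardo and Murat \cite{BM}.

\begin{lemma}\label{l:grad}
Suppose $u_n\rightharpoonup u$ in $H$ and $au_n=h_n+\ell_n$, where $h_n$ is bounded in $L^1(m)$ and $\|\ell_n\|_*\to0$. Then $\nabla u_n\to\nabla u$ in measure.
\end{lemma}
\begin{proof}
Put $w_n=u_n-u$ and $\phi_n=T_\eps(w_n)$. Then $\phi_n\rightharpoonup0$ in $H$, so
\[
a(w_n,\phi_n)=\int h_n\phi_n\,dm+\langle\ell_n,\phi_n\rangle-a(u,\phi_n)\le C\eps+o(1).
\]
Each lower order term of $a(w_n,\phi_n)$ is bounded by $C\eps$, because $|\phi_n|\le\eps$, and $|w_n|\le\eps$ where $\nabla\phi_n\neq0$. Therefore
\[
\limsup_n\int_{\{|w_n|<\eps\}}|\nabla w_n|^2dx\le C\eps ,
\]
with $C$ independent of $\eps$. Since $w_n\to0$ in measure, the claim follows.
\end{proof}

\begin{lemma}\label{l:reg}
Suppose $|b|^2,|\hat b|^2,q\in\PP$, $u\in H$ and $au=h$. If $h\in\PP$, then $u$ is bounded. If $u$ is bounded and $|h|\le g+C|\nabla u|^2$ with $g\in\PP$, then $u$ is H\"older continuous on $\bar D$.
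\end{lemma}
\begin{proof}
We use the classical interior theory \cite[Chapters 2--4]{LU} of $W^{1,2}$ solutions of
\[
-\nabla\cdot(\tfrac12A\nabla u-\hat bu-f)-b\cdot\nabla u-qu=h,\qquad|b|^2,|\hat b|^2,|f|^2,q\in L^p,\quad p>d/2 .
\]
Such a solution is locally bounded if $h\in L^p$. A bounded solution is locally H\"older continuous if $|h|\le g+C|\nabla u|^2$ with $g\in L^p$.

Let $\eta\in L^s(\partial D)$ with $s>d-1$, and put $r=sd/(d-1)>d$. By the trace theorem and duality, there are $\eta_0\in L^r(D)$ and $\eta_1\in L^r(D;\mathbb R^d)$ such that
\[
\int_{\partial D}\eta\phi\,d\sigma=\int_D(\eta_0\phi+\eta_1\cdot\nabla\phi)dx,\qquad\phi\in W^{1,r'}(D).
\]
Apply this to the boundary values of $q$ and $h$, with $\phi=uw$ and $\phi=w$ respectively. It removes the boundary integrals and preserves the hypotheses. Even reflection across the Lipschitz boundary (see \cite[Section 3.1]{N} or \cite[Section 2.2]{KS}) now gives an interior equation of the above type near each boundary point.
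\end{proof}

\section{Linear PDEs}
Call $v$ a \emph{weight} if $v\in H\cap L^\infty(D)$ and $|\nabla v|^2\in\M$. Multiplication by $e^v$ is then an order preserving automorphism of $H$.

The following theorem is an analogue for differential operators of the diagonal stability of $M$-matrices \cite[Chapter 6]{BP}. Its proof combines Picone's test function $u^2/\psi$ with Fan's minimax argument \cite{Fa}, in the spirit of Holland's formula for the principal eigenvalue \cite{Ho}. The difficulty is to keep $v$ bounded, since positive supersolutions may be unbounded and eigenfunctions need not exist.

\begin{theorem}\label{t:lin}
An admissible form $a$ has a positive inverse if and only if there are a weight $v$ and $\alpha>0$ such that
\begin{equation}\label{coer}
a(e^vu,e^{-v}u)\ge\alpha\|u\|^2,\qquad u\in H.
\end{equation}
\end{theorem}
\begin{proof}
\emph{Sufficiency.} The form $(u,w)\mapsto a(e^vu,e^{-v}w)$ is admissible and coercive. So it has a positive inverse, and hence so has $a$.

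\emph{Necessity.} Fix $V\in\M$ as in (\ref{garding}). By (\ref{neumann}) there is $s>0$ such that $a-sV$ has a positive inverse. Let $U$ be the set of strictly positive functions in $C^1(\bar D)$. For $u\in U$ and $v\in H\cap L^\infty$ put $J(u,v)=a(e^vu,e^{-v}u)$. Its integrand is
\begin{equation}\label{J}
a[u,u]+\tfrac12u(A-A^T)\nabla v\cdot\nabla u-u^2(b-\hat b)\cdot\nabla v-\tfrac12u^2A\nabla v\cdot\nabla v .
\end{equation}
In particular $J(u,\cdot)$ is concave.

\emph{Step 1.} We find $K>1$ and $\alpha\in(0,\kappa)$ with the following property: for each $u\in U$ there is $v$ in $X=\{v\in H:0\le v\le\log K\}$ with $J(u,v)\ge2\alpha\|u\|^2$.

The form $a+V$ is coercive. By Stampacchia's theorem \cite[Theorem II.2.1]{KiS}, there is $\phi\ge u$ in $H$ with $(a+V)(\phi,w-\phi)\ge0$ for all $w\ge u$ in $H$. Then $(a+V)\phi\ge0$, and the choice $w=u$ gives $\|\phi\|\le C\|u\|$. Set
\[
\psi=\phi+(1+s)(a-sV)^{-1}V\phi .
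\]
Then
\[
\psi\ge u,\qquad(a-sV)\psi=(a+V)\phi\ge0,\qquad\int V\psi^2dm\le C_1\|u\|^2,
\]
where $C_1$ does not depend on $u$. For $K>1$ define
\[
v=\log\min(\psi/u,K),\qquad G=\{\psi<Ku\},\qquad\zeta=(u^2/\psi-K^{-2}\psi)^+ .
\]
Then $v\in X$, $\zeta\in H$ and $\{\zeta>0\}=G$. On $G$ we have $e^vu=\psi$ and $e^{-v}u=u^2/\psi$. Hence, by (\ref{garding}),
\begin{align*}
s\int V(u^2-K^{-2}\psi^2)dm&\le s\int V\psi\zeta\,dm\le a(\psi,\zeta)\\
&=\int_G\big(a[\psi,u^2/\psi]-K^{-2}a[\psi,\psi]\big)dm\\
&\le\int_Ga[e^vu,e^{-v}u]\,dm+K^{-2}\int_GV\psi^2dm .
\end{align*}
Outside $G$ we have $\nabla v=0$ a.e., so there
\[
a[e^vu,e^{-v}u]=a[u,u]\ge-Vu^2\ge-K^{-2}V\psi^2 .
\]
Adding the two parts gives
\[
J(u,v)\ge s\int Vu^2dm-(1+s)C_1K^{-2}\|u\|^2 .
\]
Also $J(u,0)\ge\kappa\|u\|^2-\int Vu^2dm$. With $\theta=1/(1+s)$, concavity yields
\[
J(u,\theta v)\ge\theta J(u,v)+\theta sJ(u,0)\ge(\theta s\kappa-C_1K^{-2})\|u\|^2 .
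\]
Since $\theta v\in X$, it suffices to take $\alpha=\theta s\kappa/4$ and $K$ large.

\emph{Step 2.} We find one $v\in X$ that works for all $u\in U$. Put $I(u,v)=J(u,v)-\alpha\|u\|^2$. Let $u_1,\dots,u_j\in U$, let $t_i\ge0$ be not all zero, and set $u=(\sum t_iu_i^2)^{1/2}\in U$. Then
\begin{equation}\label{convex}
I(u,v)\le\sum t_iI(u_i,v).
\end{equation}
Indeed, $p(\xi)=(\frac12A\xi\cdot\xi-\alpha|\xi|^2)^{1/2}$ is a norm. From $\nabla u=\sum(t_iu_i/u)\nabla u_i$ and the Cauchy--Schwarz inequality we get $p(\nabla u)^2\le\sum t_ip(\nabla u_i)^2$. All the other terms of $I$ are linear in $u^2$, because $2u\nabla u=\nabla(u^2)$.

By (\ref{J}), each set $X_u=\{v\in X:I(u,v)\ge0\}$ is convex, closed and bounded in $H$, and hence weakly compact. Suppose that $X_{u_1}\cap\dots\cap X_{u_j}$ is empty. Then the convex set
\[
\{\xi\in\mathbb R^j:\text{ for some }v\in X,\ \xi_i\le I(u_i,v)\text{ for all }i\}
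\]
misses the open positive orthant. Separation gives $t_i\ge0$, not all zero, with $\sum t_iI(u_i,v)\le0$ for all $v\in X$. By (\ref{convex}) this contradicts Step 1. So the sets $X_u$ have the finite intersection property, and some $v$ belongs to all of them.

\emph{Step 3.} For this $v$, the inequality $J(u,v)\ge0$, formula (\ref{J}) and Young's inequality give
\[
\int u^2|\nabla v|^2dx\le C\|u\|^2,\qquad u\in U .
\]
The set $U$ is dense in the positive cone of $H$. By Fatou's lemma $|\nabla v|^2\in\M$, so $v$ is a weight. Both sides of (\ref{coer}) are therefore continuous on $H$. They do not change when $u$ is replaced by $|u|$, so (\ref{coer}) holds on $H$.
\end{proof}

\begin{lemma}\label{l:onto}
Let $a$ be admissible and let $V\in\M$ be as in (\ref{garding}). If $a+tV$ is onto for every $t\in[0,1]$, then $a$ has a positive inverse.
\end{lemma}
\begin{proof}
The adjoint of a surjection is bounded below. By continuity in $t$ and compactness, there is $\delta>0$ with $\|(a^*+tV)w\|_*\ge\delta\|w\|$ for all $t\in[0,1]$ and $w\in H$. So whenever $a+tV$ is invertible, its inverse has norm at most $1/\delta$. The coercive form $a+V$ has a positive inverse. Using (\ref{neumann}) with steps of a fixed length, we pass from $t=1$ to $t=0$.
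\end{proof}

From now on we fix a function $c$ on $\bar D$ and a function $k\ge0$ on $D$, extended by zero to $\partial D$, and we assume that
\begin{equation}\label{coef}
|B|^2,\ |\hat B|^2,\ Q,\ c,\ k^2\in\M .
\end{equation}
For measurable vector fields $\beta$ with $|\beta|\le k$ define
\[
\E_\beta(u,w)=\Q(u,w)-\int(\beta\cdot\nabla u+cu)w\,dm .
\]
Define the nonlinear operator $\N:H\to H^*$ by
\[
\langle\N u,w\rangle=\Q(u,w)-\int(k|\nabla u|+cu)w\,dm .
\]
With
\[
V=1+\lambda(|B|+|\hat B|+k)^2+|Q|+|c|,
\]
inequality (\ref{garding}) holds for $\Q$ and for every $\E_\beta$. Clearly $\N u\le\E_\beta u$. Since $\big||\nabla u_1|-|\nabla u_2|\big|\le|\nabla(u_1-u_2)|$, for any $u_1,u_2\in H$ there is $\beta$ with $|\beta|\le k$ and
\begin{equation}\label{diff}
\N u_1-\N u_2=\E_\beta(u_1-u_2).
\end{equation}
Consider the following condition.

\medskip\noindent
\textbf{(P)} For every $\beta$ with $|\beta|\le k$, the form $\E_\beta$ has a positive inverse.

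\medskip\noindent
No uniformity in $\beta$ is assumed. The next lemma shows that it is automatic.

\begin{lemma}\label{l:unif}
Assume (P). There is a constant $M$ such that $\|u\|\le M\|(\E_\beta+tV)u\|_*$ for all $u\in H$, $|\beta|\le k$ and $t\in[0,1]$.
\end{lemma}
\begin{proof}
Adding $tV$ to a form preserves (\ref{coer}). By Theorem \ref{t:lin}, each $\E_\beta+tV$ is therefore an isomorphism. If the lemma is false, there are $u_n$, $\beta_n$ and $t_n$ with $\|u_n\|=1$ and $(\E_{\beta_n}+t_nV)u_n\to0$. Along a subsequence $t_n\to t$, so we may replace $t_n$ by $t$. We may also assume that $u_n\rightharpoonup u$ in $H$ and $\beta_n\rightharpoonup\beta_\infty$ in $L^2(D)$, where $|\beta_\infty|\le k$.

Lemma \ref{l:grad}, with $a=\E_0+tV$ and $h_n=\beta_n\cdot\nabla u_n$, shows that $\nabla u_n\to\nabla u$ in measure. The functions $|\nabla u_n-\nabla u|$ are bounded in $L^2$, so they tend to zero weakly in $L^2$. In particular $\int k|\nabla u_n-\nabla u|dx\to0$. Passing to the limit against bounded test functions, we obtain $(\E_{\beta_\infty}+tV)u=0$. Hence $u=0$.

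We now glue the $\beta_n$ into one vector field by a gliding hump argument. Since $\nabla u_n\to0$ in measure, there are $\eps_n\to0$ such that the measures of $E_n=\{|\nabla u_n|>\eps_n\}$ tend to zero. Passing to a subsequence, we may assume that
\[
\int_{E_j}|\nabla u_n|^2dx\le2^{-j}\qquad\text{for all }j>n .
\]
The sets $E_n'=E_n\setminus\bigcup_{j>n}E_j$ are pairwise disjoint, and
\[
\int_{D\setminus E_n'}|\nabla u_n|^2dx\le\eps_n^2|D|+2^{-n}\to0 .
\]
Let $\beta=\beta_n$ on $E_n'$ for each $n$, and $\beta=0$ elsewhere. Then $|\beta|\le k$ and
\[
|(\E_\beta-\E_{\beta_n})(u_n,w)|\le2\|kw\|_{L^2}\|\nabla u_n\|_{L^2(D\setminus E_n')} .
\]
Since $k^2\in\M$, it follows that $(\E_\beta+tV)u_n\to0$ in $H^*$. This is impossible for an isomorphism.
\end{proof}

\begin{theorem}\label{t:ext}
Assume (P). Then $\N:H\to H^*$ is bijective, and $\N^{-1}$ is Lipschitz and order preserving. If $w\ge0$ and $\N w\le g$ with $g\in H^*$, then
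\begin{equation}\label{apriori}
w\le\N^{-1}g,\qquad\|w\|\le C\|g\|_* ,
\end{equation}
where $C$ does not depend on $w$ or $g$.
\end{theorem}
\begin{proof}
Put $\N_t=\N+tV$. By (\ref{diff}) and Lemma \ref{l:unif},
\[
\|u_1-u_2\|\le M\|\N_tu_1-\N_tu_2\|_*,\qquad t\in[0,1].
\]
By (\ref{diff}) and (\ref{garding}), $\N_1$ is Lipschitz and strongly monotone, hence bijective. Suppose $\N_t$ is bijective. The equation $\N_{t-s}u=\ell$ reads $u=\N_t^{-1}(\ell+sVu)$, and the right side is a contraction if $sM\|V\|<1$. So $\N_0=\N$ is bijective. Its inverse preserves order, by (\ref{diff}) and (P).

Finally let $\psi=\N^{-1}g$. Then $0\le w\le\psi$ and $\|\psi\|\le M\|g\|_*$. By (\ref{garding}),
\[
\kappa\|w\|^2\le\langle\N w,w\rangle+\int Vw^2dm\le\|g\|_*\|w\|+\int V\psi^2dm ,
\]
which gives (\ref{apriori}).
\end{proof}

\section{Semilinear PDEs}
We combine the two nonlinearities by setting $F(x,y,z)=\Phi(x,y)$ for $x\in\partial D$. Throughout, $F$ is measurable in $x$ and continuous in $(y,z)$. Write $F[u]=F(\cdot,u,\nabla u)$.

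\begin{definition}
A function $u\in H$ is a weak solution of (\ref{pde}) if $F[u]\in L^1(m)$ and
\[
\Q(u,w)=\int F[u]\,w\,dm\qquad\text{for all bounded }w\in H.
\]
\end{definition}

By approximation, it is equivalent to test with $w\in C^\infty(\bar D)$, as in \cite{YZ}. Let $\C(c,k)$ be the class of $F$ satisfying the following conditions.

\medskip\noindent
\textbf{(H.1)} $(y_1-y_2)(F(x,y_1,z)-F(x,y_2,z))\le c(x)|y_1-y_2|^2$.\\
\textbf{(H.2)} $|F(x,y,z_1)-F(x,y,z_2)|\le k(x)|z_1-z_2|$.\\
\textbf{(H.3)} $F(\cdot,0,0)$ has finite energy, and $\sup_{|y|\le R}|F(\cdot,y,0)|\in L^1(m)$ for every $R$.

\medskip\noindent
For existence, the following weaker conditions suffice.

\medskip\noindent
\textbf{(G.1)} $yF(x,y,z)\le|y|\big(g(x)+c(x)|y|+k(x)|z|\big)$, where $g\ge0$ has finite energy.\\
\textbf{(G.2)} For every $R$ there are $g_R\in L^1(m)$ and a constant $C_R$ such that $|F(x,y,z)|\le g_R(x)+C_R|z|^2$ for $|y|\le R$.

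\medskip\noindent
Every $F\in\C(c,k)$ satisfies them, with $g=|F(\cdot,0,0)|$, $g_R=\sup_{|y|\le R}|F(\cdot,y,0)|+k^2$ and $C_R=1$.

\begin{theorem}\label{t:semi}
Assume (\ref{coef}) and (P).
\begin{enumerate}
\item[(a)] If $F$ satisfies (G.1) and (G.2), then (\ref{pde}) has a weak solution. Every weak solution satisfies $|u|\le\N^{-1}g$ and $\|u\|\le C\|g\|_*$.
\item[(b)] If $F\in\C(c,k)$, the weak solution $u$ is unique. Moreover, let $\tilde u$ be a weak solution for a nonlinearity $\tilde F$ with $F\le\tilde F+h$, where $h=h(x)\ge0$ has finite energy. Then $\|(u-\tilde u)^+\|\le C\|h\|_*$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Estimates.} Put $\psi=\N^{-1}g$. If $u$ is a weak solution, Lemma \ref{l:kato} and (G.1) give $\N|u|\le g$. The bounds in (a) follow from (\ref{apriori}).

\emph{Uniqueness.} Put $w=u-\tilde u$. On $\{w>0\}$, conditions (H.1) and (H.2) give
\[
F[u]-\tilde F[\tilde u]\le cw+k|\nabla w|+h .
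\]
By Lemma \ref{l:kato}, $\N w^+\le h$, so $\|w^+\|\le C\|h\|_*$. Uniqueness is the case $\tilde F=F$, $h=0$.

\emph{Existence. Step 1.} Define $F_n=T_n(F+Vy)-Vy$. Since $c+V\ge0$, $F_n$ satisfies (G.1) with the same $g$, $c$ and $k$. Since $|F_n|\le|F|+2V|y|$, it satisfies (G.2) with $g_R'=g_R+2RV$ and the same $C_R$. The map
\[
u\mapsto(\Q+V)^{-1}T_n(F[u]+Vu)
\]
is continuous on $H$. Its range is relatively compact, because $L^2(m)\to H^*$ is compact. By Schauder's theorem it has a fixed point $u_n$. Thus $\Q u_n=F_n[u_n]$, and the right side has finite energy.

By the estimates above, $|u_n|\le\psi$ and $u_n$ is bounded in $H$. Along a subsequence, $u_n\to u$ weakly in $H$ and $m$-a.e. By (G.1), $(u_nF_n[u_n])^+\le\psi(g+|c|\psi+k|\nabla u_n|)$, which is bounded in $L^1(m)$. Hence
\begin{equation}\label{tail}
\int|u_nF_n[u_n]|dm=2\int(u_nF_n[u_n])^+dm-\Q(u_n,u_n)\le C .
\end{equation}

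\emph{Step 2.} We show that $T_R(u_n)\to T_R(u)$ in $H$ for each $R$, by the method of Bensoussan, Boccardo and Murat \cite{BBM}. Put
\[
w_n=T_R(u_n)-T_R(u),\qquad\phi_n=\sinh(\mu w_n),\qquad\mu=2\lambda(2C_R+1).
\]
The functions $\phi_n$ are uniformly bounded, and they tend to zero $m$-a.e.\ and weakly in $H$. By dominated convergence, $B\phi_n\to0$, $k\phi_n\to0$ and $\hat Bu_n\to\hat Bu$ in $L^2$, and $Qu_n\phi_n\to0$ in $L^1$. So the lower order terms of $\Q(u_n,\phi_n)$ tend to zero. In the principal term write
\[
\nabla u_n=\nabla w_n+\nabla T_R(u)+1_{\{|u_n|>R\}}\nabla u_n .
\]
The second summand contributes $o(1)$, since $\phi_n\rightharpoonup0$. So does the third, since $\nabla w_n=-\nabla T_R(u)$ on $\{|u_n|>R\}$ and $1_{\{|u_n|>R\}}\nabla T_R(u)\to0$ in $L^2$. Therefore
\[
\Q(u_n,\phi_n)\ge(2C_R+1)\int\cosh(\mu w_n)|\nabla w_n|^2dx+o(1).
\]
On $\{|u_n|>R\}$ we have $u_n\phi_n\ge0$, so (G.1) gives
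\[
F_n[u_n]\phi_n\le(g+|c|\psi+k|\nabla u_n|)|\phi_n| .
\]
On $\{|u_n|\le R\}$, (G.2) gives
\[
F_n[u_n]\phi_n\le(g_R'+2C_R|\nabla u|^2+2C_R|\nabla w_n|^2)|\phi_n| .
\]
Consequently
\[
\Q(u_n,\phi_n)=\int F_n[u_n]\phi_n\,dm\le2C_R\int|\phi_n||\nabla w_n|^2dx+o(1).
\]
Since $\cosh\ge\max(1,|\sinh|)$, we conclude that $\nabla w_n\to0$ in $L^2$.

\emph{Step 3.} Along a further subsequence $\nabla u_n\to\nabla u$ a.e., so $F_n[u_n]\to F[u]$ $m$-a.e. For measurable $E\subset\bar D$, (\ref{tail}) gives
\[
\int_E|F_n[u_n]|dm\le\frac CR+\int_E\big(g_R'+C_R|\nabla T_R(u_n)|^2\big)dm .
\]
By Step 2, the sequence $F_n[u_n]$ is uniformly integrable. It therefore converges to $F[u]$ in $L^1(m)$, and $\Q u=F[u]$.
\end{proof}

\section{Semilinear Elliptic PDEs with Form Bounded Coefficients}
We can now prove the main result.

\begin{theorem}\label{t:main}
Suppose that $|B|^2$, $|\hat B|^2$, $Q$, $c$ and $k^2$ are form bounded. The following statements are equivalent.
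\begin{enumerate}
\item[(i)] For every $F\in\C(c,k)$, problem (\ref{pde}) has a weak solution.
\item[(ii)] For every $F\in\C(c,k)$, problem (\ref{pde}) has exactly one weak solution.
\item[(iii)] Condition (P) holds.
\item[(iv)] For every $\beta$ with $|\beta|\le k$ there are a weight $v$ and $\alpha>0$ such that $\E_\beta(e^vu,e^{-v}u)\ge\alpha\|u\|^2$ for all $u\in H$.
\end{enumerate}
When they hold, (\ref{pde}) has a weak solution for every $F$ satisfying (G.1) and (G.2).
\end{theorem}
\begin{proof}
Theorem \ref{t:lin} shows that (iii) and (iv) are equivalent. Theorem \ref{t:semi} shows that (iii) implies (ii) and the last assertion. Clearly (ii) implies (i).

Assume (i). Fix $\beta$ with $|\beta|\le k$, $t\in[0,1]$ and $\ell\in H^*$, and put $u_0=(\E_\beta+V)^{-1}\ell$. The function
\[
F(x,y,z)=\beta\cdot z+(c-tV)y+(1-t)Vu_0
\]
belongs to $\C(c,k)$. A weak solution $u_1$ for this $F$ satisfies $(\E_\beta+tV)u_1=(1-t)Vu_0$. Hence $(\E_\beta+tV)(u_0+u_1)=\ell$. Thus $\E_\beta+tV$ is onto for every $t\in[0,1]$, and Lemma \ref{l:onto} gives (iii).
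\end{proof}

\begin{remark}
The theorem applies to forms that satisfy no G\aa rding inequality. Let $D$ be the unit ball, $d\ge3$, $c=k=0$ and $v=Nx_1/|x|$. By Hardy's inequality $v$ is a weight. Take
\[
A=I,\qquad B=-\hat B=\tfrac12\nabla v,\qquad Q=\tfrac12|\nabla v|^2-1 .
\]
Then $\Q(e^{-v}u,e^vu)=\int(\frac12|\nabla u|^2+u^2)dx$, so (iv) holds for every $N$. On the other hand,
\[
\Q(u,u)=\int\big(\tfrac12|\nabla u|^2-\tfrac12|\nabla v|^2u^2+u^2\big)dx .
\]
For large $N$, the functions $u=\eta(x/\eps)$ with $0\ne\eta\in C_c^\infty(D)$ show that $\Q(u,u)/\|u\|_{L^2}^2$ is not bounded below.
\end{remark}

\section{Supersolutions and Continuous Solutions of Semilinear PDEs}
For coefficients in $\M_0$, the criterion can be checked with a single function, whatever $k$ is.

\begin{theorem}\label{t:comp}
Suppose that $|B|^2,|\hat B|^2,Q,c,k^2\in\M_0$. Then (i)--(iv) are also equivalent to each of the following.
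\begin{enumerate}
\item[(v)] For every $F\in\C(c,k)$, problem (\ref{pde}) has at most one weak solution.
\item[(vi)] There is $\psi\in H$ with $\psi\ge0$, $\N\psi\ge0$ and $\N\psi\neq0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (ii) implies (v). Also (iii) implies (vi), with $\psi=\N^{-1}\sigma$.

The operator $V$ is now compact, so each $\E_\beta+tV$ is Fredholm of index zero. By Lemma \ref{l:onto}, (iii) follows once we know, for all $|\beta|\le k$ and $t\in[0,1]$, that this operator or its adjoint is injective. Under (v) the operator is injective, because its kernel consists of the weak solutions for
\begin{equation}\label{linF}
F=\beta\cdot z+(c-tV)y\in\C(c,k).
\end{equation}

Assume (vi), and suppose that $(\E_\beta^*+tV)\rho=0$ with $\rho\ne0$. By Lemma \ref{l:kato}, $\nu=-\E_\beta^*|\rho|\ge0$. Since $\E_\beta\psi\ge\N\psi$, the functional $\E_\beta\psi$ is nonnegative and nonzero. Thus
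\[
0\le\langle\nu,\psi\rangle=-\langle\E_\beta\psi,|\rho|\rangle\le0 .
\]
Lemma \ref{l:pos}, applied to $\psi$, gives $\nu=0$. We may then apply the same lemma to $|\rho|$ and $\E_\beta^*$. It gives $\langle\E_\beta\psi,|\rho|\rangle>0$, a contradiction.
\end{proof}

\begin{remark}
The class $\M_0$ cannot be replaced by $\M$. On the unit ball with $d\ge3$, let $c=k=0$ and $L=\frac12\Delta-d|x|^{-2}x\cdot\nabla-1$. Then (vi) holds with $\psi=1$. For $0<s<(d-2)/2$, the function $f=|x|^{-s}-N$ lies in $H$, and
\[
Lf=\tfrac12s(s+2+d)|x|^{-s-2}-f .
\]
For large $N$ this is nonnegative on $\{f>0\}$. Lemma \ref{l:kato} gives $\Q f^+\le0$, so (P) fails.
\end{remark}

The classical sign condition turns out to be exactly the case $k=\infty$ of the criterion.

\begin{corollary}
Let $|B|^2,|\hat B|^2,Q,c\in\M_0$. Then (i)--(vi) hold for every constant $k$ if and only if
\[
\int\big(\hat B\cdot\nabla w+(Q+c)w\big)dm\le0\qquad\text{for all }w\ge0\text{ in }H,
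\]
with strict inequality for some $w$.
\end{corollary}
\begin{proof}
The condition says that $\E_01\ge0$ and $\E_01\ne0$. Since $\N1=\E_01$, it implies (vi).

Conversely, for each constant $k$ let $\psi_k$ be as in (vi). By Lemma \ref{l:pos}, $\psi_k>0$ $m$-a.e.\ and $\xi_k=\nabla\psi_k/\psi_k\in L^2$. Test $\N\psi_k\ge0$ with $w/(\psi_k+\eps)$, where $0\le w\in C^1(\bar D)$, and let $\eps\to0$. This gives
\[
\int\big(\tfrac12A\xi_k\cdot\xi_k+k|\xi_k|\big)w\,dx\le\E_0(1,w)+\int\xi_k\cdot\big(\tfrac12A^T\nabla w+(\hat B-B)w\big)dx .
\]
The choice $w=1$ shows that $\xi_k$ is bounded in $L^2$ and tends to zero in $L^1$ as $k\to\infty$. So $\xi_k\rightharpoonup0$ in $L^2$, and $\E_0(1,w)\ge0$ for all such $w$. Finally $\E_01\neq0$, because $\E_0$ is injective.
\end{proof}

We end with bounded continuous solutions, which are the solutions considered in \cite{YZ}.

\begin{theorem}\label{t:cont}
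Suppose that $|B|^2,|\hat B|^2,Q,c,k^2\in\PP$.
\begin{enumerate}
\item[(a)] Assume (vi), and let $F$ satisfy (G.1) and (G.2) with $g,g_R\in\PP$. Then (\ref{pde}) has a weak solution, and every weak solution is H\"older continuous on $\bar D$. The solution is unique if $F\in\C(c,k)$.
\item[(b)] If (vi) fails, there is $F\in\C(c,k)$, with $g=0$ and $g_R\in\PP$, for which (\ref{pde}) has infinitely many H\"older continuous weak solutions.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Existence and uniqueness follow from Theorems \ref{t:comp} and \ref{t:semi}. By (\ref{diff}), the function $\N^{-1}g$ solves a linear equation $\E_\beta(\N^{-1}g)=g$, so it is bounded by Lemma \ref{l:reg}. Every weak solution satisfies $|u|\le\N^{-1}g$. By (G.2) and the second part of Lemma \ref{l:reg}, $u$ is H\"older continuous.

(b) By the proof of Theorem \ref{t:comp}, some $\E_\beta+tV$ has a nonzero kernel. Take $F$ as in (\ref{linF}). Since $V\in\PP$, the elements of the kernel are H\"older continuous by Lemma \ref{l:reg}.
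\end{proof}

The exponent $p>d/2$ is optimal here. On the unit ball with $d\ge3$, take $u=\log(e/|x|)$, $A=I$, $B=0$, $Q=0$ and $\hat B=\nabla u/(2u)\in L^d$. The unbounded function $u$ solves (\ref{pde}) with $F=0$ in $D$ and $\Phi=1-y$. Condition (vi) holds with $\psi=u$, $k=0$ and $c=-1_{\partial D}$.

\begin{remark}\label{r:YZ}
Consider the setting of \cite{YZ}, and let $S_t$ be the semigroup of $L$. By \cite[Lemma 3.3 and Section 5]{YZ}, condition (\ref{gauge}) implies that $\|S_t1\|_\infty$ decays exponentially. Then $\psi=\int_0^\infty S_t1\,dt$ is nonnegative and satisfies $\Q(\psi,w)=\int_Dw\,dx$. So (vi) holds with $c=k=0$. Bounded $F$ and $\Phi$ satisfy (G.1) and (G.2) with $c=k=0$ and constant $g$, $g_R$. Theorem \ref{t:cont} therefore contains the existence part of \cite[Theorem 6.3]{YZ}. It needs no monotonicity, and it allows $F$ to depend on $\nabla u$ and $\Phi$ to depend on $u$.

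Uniqueness is asserted there under (\ref{gauge}) and (H.1) with $c=-r_1$, for an arbitrary $r_1\in L^p(D)$. As stated, this is not correct. Take
\[
L=\tfrac12\Delta-1,\qquad F(y)=T_1(y),\qquad\Phi=0,\qquad r_1=-1 .
\]
Then $\hat Z_t=e^{-t}$ and (\ref{gauge}) holds, but every constant in $[-1,1]$ is a solution. By Theorem \ref{t:cont}, uniqueness does hold if (\ref{gauge}) is also imposed on $L-r_1$. This covers the case $r_1=0$ as it stands.
\end{remark}

\end{document}
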